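# A short proof of Glöckner's theorem on groups built from $p$-adic Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glöckner computed the scale function and tidy subgroups of the locally compact groups that can be built from $p$-adic Lie groups. He showed that, if such a group is compactly generated, the primes needed to build it are exactly those dividing values of its scale. We give a short proof of all his main results from textbook facts. The main simplification is to work with the quotients by normal cores of compact open subgroups.

## 1. Introduction

### The theorem

Topological groups are Hausdorff, with no countability assumption. In particular, a discrete group is a $p$-adic Lie group for every $p$. A *quotient map* is a continuous, open, surjective homomorphism.

For a class $\Omega$ of topological groups, let $\mathrm{Var}(\Omega)$ consist of the quotients of subgroups of products of groups in $\Omega$. This is the variety generated by $\Omega$. It is closed under all three operations, since products of quotient maps, and restrictions of quotient maps to preimages of subgroups, are again quotient maps.

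Let $\mathbb P$ be the set of primes and let $\pi\subseteq\mathbb P$.

- $\mathrm{LIE}_\pi$ consists of the discrete groups and the $p$-adic Lie groups with $p\in\pi$.
- $\mathrm{SUB}_\pi$ consists of the groups having an open subgroup that is a finite product of groups in $\mathrm{LIE}_\pi$.
- $\mathrm{MIX}_\pi\subseteq\mathrm{VSUB}_\pi$ are the classes of locally compact groups in $\mathrm{Var}(\mathrm{LIE}_\pi)$ and $\mathrm{Var}(\mathrm{SUB}_\pi)$, respectively.

By Lemma 2 below, these groups are totally disconnected. The same lemma shows that $\mathrm{MIX}_\emptyset=\mathrm{VSUB}_\emptyset$ is the class of locally compact pro-discrete groups, as in [G3].

Let $\alpha$ be an automorphism of a totally disconnected, locally compact group $G$. For a compact open subgroup $U$ put
$$U_\pm=\bigcap_{n\ge0}\alpha^{\pm n}(U),\qquad U_{++}=\bigcup_{n\ge0}\alpha^n(U_+).$$
The subgroup $U$ is *tidy* for $\alpha$ if $U=U_+U_-$ and $U_{++}$ is closed. The *scale* $s(\alpha)=[\alpha(U_+):U_+]$ does not depend on the tidy subgroup $U$ [Wi]. Let $s_G(x)$ be the scale of conjugation by $x$, and let $\mathbb P(G)$ be the set of primes dividing some value of $s_G$.

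**Theorem** (Glöckner [G3]). *Let $\mathcal X$ stand for either $\mathrm{MIX}$ or $\mathrm{VSUB}$, and let $G\in\mathcal X_{\mathbb P}$.*

**(a)** *There is a set of primes $\sigma(G)$, independent of the choice of $\mathcal X$, such that $G\in\mathcal X_\pi$ if and only if $\sigma(G)\subseteq\pi$. Consequently*
$$\mathcal X_\pi\cap\mathcal X_\rho=\mathcal X_{\pi\cap\rho},\qquad \mathrm{VSUB}_\pi\cap\mathrm{MIX}_\rho=\mathrm{MIX}_{\pi\cap\rho}.$$

**(b)** *There are arbitrarily small compact normal subgroups $K$ with $G/K\in\mathrm{SUB}_{\mathbb P}$. For any such $K$ and any $x\in G$,*
$$s_G(x)=\prod_p\prod_\lambda\max(1,|\lambda|_p).$$
*Here $\lambda\in\overline{\mathbb Q}_p$ runs, with multiplicity, through the eigenvalues of $\mathrm{Ad}_p(xK)$ on the $p$-adic Lie algebra of $G/K$. For any norm adapted to conjugation by $xK$ (see §3), the preimages in $G$ of all sufficiently small balls are tidy for $x$. As $K$ varies, these subgroups form a basis of identity neighbourhoods.*

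**(c)** *The set $\mathbb P(G)$ is finite, and $\mathbb P(G)\subseteq\pi$ whenever $G\in\mathcal X_\pi$.*

**(d)** *If $G$ is compactly generated, then $G\in\mathcal X_\pi$ if and only if $\mathbb P(G)\subseteq\pi$. In particular, finitely many primes suffice to build $G$, and $G$ is pro-discrete if $s_G\equiv1$.*

This contains the main results (a)–(d) of [G3] for both classes: Theorem 2.11, Corollary 3.7, Theorem 4.2 and Corollary 4.3 there. It also contains the existence of a least set of primes without compact generation [G3, §6]. Proposition 4 below gives (b) for arbitrary automorphisms of $\mathrm{SUB}_{\mathbb P}$-groups, as in [G3, Theorem 3.4].

### Previous proofs

The only proof of the whole theorem that I know is the original one. Its last two stages have since been streamlined for a single prime.

*Approximation.* In [G3] one starts from the structure theorem for varieties [BMS] and the approximation theorem of [G2]. To apply the latter, one proves that two classes of groups are "suitable for approximation" [G3, Proposition 2.7], which requires constructing new group topologies. The intersection formulas and the least set of primes then have separate proofs.

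*Tidy subgroups.* The scale formula for one prime is from [G1]. The proof of (b) in [G3] uses an ultrametric inverse function theorem, Wang's chain condition on closed subgroups [Wa], and a theorem of Baumgartner and Willis [BW]. The later one-prime treatments [G4] and [G5, Theorem 6.10] avoid [BW]. They still use the inverse function theorem and the closedness of ascending unions of closed subgroups.

*Compact generation.* The proof of (d) extends the work of Glöckner and Willis [GW] and Parreau [P] on one prime. It quotes Parreau's theorem that a linear group generated by a bounded set is bounded if all its cyclic subgroups are. The recent treatment in [CGGL, Lemma 4.7] also quotes this theorem. See [B] and [CH, §4.D] for related boundedness results.

### What is new

The theorem is Glöckner's. The contribution here is the simpler proof.

1. We show directly that the quotient by the core of *every* compact open subgroup comes from a finite product (Lemma 2). This replaces the approximation theory. Part (a) follows by making the superfluous factors discrete.
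2. One chain of inclusions both computes $U_+$ and shows that $U_{++}$ is closed. The equality $U=U_+U_-$ follows by choosing a shortest vector in a double coset. No inverse function theorem, chain condition or theory of contraction groups is used.
3. In a core quotient, a prime not dividing any scale has *zero* Lie algebra when the group is compactly generated. So no invariant lattice or further quotient is needed. We prove the required boundedness statement in a few lines (Lemma 5) instead of quoting it.

From Glöckner's work I keep the splitting (1), the use of adapted balls, the comparison of additive and multiplicative cosets, and the lifting of tidy subgroups. The plan of bounding the adjoint group is from [GW]. Reduction to finitely many coordinates is the standard device for varieties, as in [BMS].

### Background assumed

We use van Dantzig's theorem, the completeness of locally compact groups, and the nilpotence of nil ideals in finite-dimensional algebras. From $p$-adic Lie theory we use only the following facts [Bo, Ch. III, §§1, 4, 7, 8].

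**(L1)** Finite products, closed subgroups and Hausdorff quotients of $p$-adic Lie groups are $p$-adic Lie groups.

**(L2)** A $p$-adic Lie group has arbitrarily small open pro-$p$ subgroups which $\exp$ identifies with $\mathbb Z_p$-lattices in the Lie algebra, the product being given by the convergent Campbell–Hausdorff series.

**(L3)** A continuous homomorphism of $p$-adic Lie groups is linear near $0$ in exponential coordinates.

## 2. Core quotients and the proof of (a)

Call a group $H=\prod_pH_p$ a *box* if each $H_p$ is a pro-$p$ group and a $p$-adic Lie group, and almost all $H_p$ are trivial. A continuous homomorphism from a pro-$p$ group to $H$ has image in $H_p$. Every closed subgroup $T$ of $H$ satisfies
$$T=\prod_p\,(T\cap H_p).\tag{1}$$
Indeed, choose integers $n_k$ congruent to $1$ modulo $p^k$, and to $0$ modulo $q^k$ for each other prime $q$ with $H_q\neq1$. Then $x^{n_k}$ converges to the $p$-component of $x$.

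By (L2), the groups $G\in\mathrm{SUB}_{\mathbb P}$ are those with an open box $H$. Put
$$\operatorname{supp}G=\{p: H_p\text{ is infinite}\}.$$
This does not depend on $H$: for another open box $H'$, the group $H_p\cap H'=H\cap H'_p$ has finite index in both $H_p$ and $H'_p$. Discarding finite factors, we see that $G\in\mathrm{SUB}_\pi$ if and only if $\operatorname{supp}G\subseteq\pi$.

**Lemma 1.** *The class $\mathrm{SUB}_\pi$ is closed under finite products, closed subgroups and quotients.*

*Proof.* By (1) and (L1), each operation takes boxes to boxes and introduces no new primes. Take the product, intersection or image of open boxes, respectively. ∎

For a compact open subgroup $V$ of $G$, put
$$\operatorname{core}V=\bigcap_{g\in G}gVg^{-1},\qquad G_V=G/\operatorname{core}V.$$
Let $\bar V$ be the image of $V$ in $G_V$. The conjugates of $\bar V$ have trivial intersection. By compactness, their finite intersections form a basis of identity neighbourhoods in $G_V$.

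**Lemma 2.** *Let $\Omega$ be a class of totally disconnected, locally compact groups. A locally compact group $G$ lies in $\mathrm{Var}(\Omega)$ if and only if it is totally disconnected and every $G_V$ is a quotient of a closed subgroup of a finite product of groups in $\Omega$.*

*Proof.* The condition is sufficient, because the diagonal map $G\to\prod_VG_V$ is a topological embedding.

Conversely, let $f:S\to G$ be a quotient map, where $S\le\prod_{i\in I}P_i$ and $P_i\in\Omega$. Open subgroups form a basis at the identity in $S$, hence in $G$. So $G$ is totally disconnected.

Fix $V$. By continuity there are a finite subproduct $P$, with projection $\mathrm{pr}:S\to P$, and an open subgroup $W\le P$ such that $f(\mathrm{pr}^{-1}W)\subseteq V$. The subgroup $f(\ker\mathrm{pr})$ is normal in $G$ and lies in $V$, so it lies in $\operatorname{core}V$. Hence the quotient map $S\to G_V$ factors as
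$$S\xrightarrow{\ \mathrm{pr}\ }T\xrightarrow{\ \varphi\ }G_V,$$
where $T=\mathrm{pr}(S)$ carries the topology induced by $P$.

The homomorphism $\varphi$ is open, since $\varphi\circ\mathrm{pr}$ is open and $\mathrm{pr}$ is continuous and onto $T$. The subgroup $\varphi^{-1}(\bar V)$ contains $T\cap W$ and is therefore open. As $\varphi$ is onto, the preimages of all conjugates of $\bar V$ are open too. Thus $\varphi$ is continuous.

Since $G_V$ is complete, $\varphi$ extends to a continuous homomorphism on the closure of $T$ in $P$. The extension is open, because the image of an identity neighbourhood $O$ contains $\varphi(O\cap T)$. ∎

**Proof of (a).** By Lemmas 1 and 2, every $G_V$ lies in $\mathrm{SUB}_{\mathbb P}$. Define
$$\sigma(G)=\bigcup_V\operatorname{supp}G_V .$$
The same lemmas show that $G\in\mathrm{VSUB}_\pi$ if and only if $\sigma(G)\subseteq\pi$. Since $\mathrm{MIX}_\pi\subseteq\mathrm{VSUB}_\pi$, it remains to show that $G\in\mathrm{MIX}_{\mathbb P}$ and $\sigma(G)\subseteq\pi$ imply $G\in\mathrm{MIX}_\pi$.

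Fix $V$. Lemma 2 gives a quotient map $\varphi:T\to G_V$, where $T$ is closed in a finite product $\prod_pP_p$ and $P_p$ is a $p$-adic Lie group. Choose an open box $H$ in $G_V$ with $H_p=1$ for $p\notin\pi$. Consider products $W=\prod_pW_p$ of open pro-$p$ subgroups $W_p\le P_p$, so small that $\varphi(T\cap W)\subseteq H$. Then $\varphi$ kills $T\cap W_p$ for $p\notin\pi$. By (1),
$$\varphi\Big(T\cap\prod_{p\in\pi}W_p\Big)=\varphi(T\cap W),$$
which is open in $G_V$.

Now give $P_p$ the discrete topology for each $p\notin\pi$. Then $T$ remains closed and $\varphi$ remains continuous. By the displayed equality, $\varphi$ also remains open. All factors now lie in $\mathrm{LIE}_\pi$, so $G\in\mathrm{MIX}_\pi$ by Lemma 2. ∎

## 3. Tidy subgroups and the proofs of (b) and (c)

Until the end of Proposition 4, let $G\in\mathrm{SUB}_{\mathbb P}$. Choose an open box $H$ whose factors are as in (L2). Identify $H_p$ with a lattice in its Lie algebra $L_p$, so that $H\subseteq L=\bigoplus_pL_p$. Thus $L_p\ne0$ exactly when $p\in\operatorname{supp}G$.

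A *norm* on $L$ means the maximum of ultrametric norms on the spaces $L_p$. Its balls are $B_r=\{X:\|X\|<r\}$. Write $*$ for the group law on $H$. Then $X^n=nX$ for $n\in\mathbb Z$. For any norm there is a constant $C$ with
$$\|X*Y-X-Y\|\le C\,\|X\|\,\|Y\|\qquad\text{for }X,Y\text{ near }0,\tag{2}$$
because each monomial of the power series $X*Y-X-Y$ involves both $X$ and $Y$.

The next lemma is the familiar naturality of the logarithm; compare the proof of [CGGL, Lemma 4.7].

**Lemma 3.** *There is a homomorphism $\alpha\mapsto L\alpha$ from $\mathrm{Aut}(G)$ to $\prod_p\mathrm{GL}(L_p)$ such that $\alpha(X)=(L\alpha)X$ whenever both $X$ and $\alpha(X)$ lie in $H$.*

*Proof.* The automorphism $\alpha$ maps a small open subgroup of $H_p$ into $H$, hence into $H_p$. By (L3), it agrees near $0$ with a unique tuple $L\alpha$ of linear maps. By uniqueness, $\alpha\mapsto L\alpha$ preserves composition and the identity, so $L\alpha$ is invertible.

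If $X,\alpha(X)\in H$, choose a positive integer $n$ with $nX$ sufficiently close to $0$. Then
$$n\,\alpha(X)=\alpha(X)^n=\alpha(nX)=n\,(L\alpha)X.$$
Divide by $n$. ∎

When $\alpha$ is conjugation by $g$, the $p$-component of $L\alpha$ is denoted $\mathrm{Ad}_p(g)$.

Fix $\alpha$ and put $\beta=(\beta_p)_p=L\alpha$. Sort the irreducible factors of the characteristic polynomial of each $\beta_p$ according to whether their roots have absolute value $<1$, $=1$ or $>1$. This gives invariant decompositions
$$L=L^{<}\oplus L^0\oplus L^{>},\qquad L^-=L^<\oplus L^0,\qquad L^+=L^0\oplus L^>.$$
A linear map over $\mathbb Q_p$ has bounded positive powers if and only if all its eigenvalues have absolute value at most $1$. (For "if", the characteristic polynomial lies in $\mathbb Z_p[t]$; apply Cayley–Hamilton.) Hence $L^\pm$ consists exactly of the $X$ for which $(\beta^{\mp n}X)_{n\ge0}$ is bounded.

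A norm is *adapted* to $\alpha$ if
$$\|X\|=\max(\|X^<\|,\|X^0\|,\|X^>\|)\ \text{ on }L,\qquad \|\beta^{\mp1}X\|\le\|X\|\ \text{ on }L^\pm.$$
This includes the norms of [G3], where the maximum condition is used tacitly, and those of [G4]. Any norm $|\cdot|$ gives an adapted norm
$$\|X\|=\max\Big(\sup_{n\ge0}|\beta^nX^<|,\ \sup_{n\in\mathbb Z}|\beta^nX^0|,\ \sup_{n\ge0}|\beta^{-n}X^>|\Big).$$

**Proposition 4.** *For any adapted norm and all sufficiently small $\varepsilon$, the ball $U=B_\varepsilon$ is a compact open subgroup tidy for $\alpha$. Moreover,*
$$s(\alpha)=\prod_p\big|\det(\beta_p|_{L_p\cap L^+})\big|_p=\prod_p\prod_\lambda\max(1,|\lambda|_p),$$
*where $\lambda$ runs through the eigenvalues of $\beta_p$ with multiplicity.*

*Proof.* Take $\varepsilon$ so small that $U$ and $\alpha^{\pm1}(U)$ lie in $H$, that (2) holds on $U$, and that $C\varepsilon\le1$. By (2), each $B_r$ with $r\le\varepsilon$ is a compact open subgroup.

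*The group $U_{++}$ is closed.* By Lemma 3, $\alpha^{-1}=\beta^{-1}$ on $U$. So $\alpha^{-1}$ maps $U\cap L^+$ into itself, and $U\cap L^+\subseteq U_+$.

If $X\in U\cap U_{++}$, then $\alpha^{-n}(X)\in U$ for all large $n$. Lemma 3, applied to $\alpha^{-n}$, gives $\beta^{-n}X\in U$ for these $n$. Hence $X\in L^+$. We have shown
$$U\cap L^+\subseteq U_+\subseteq U\cap U_{++}\subseteq U\cap L^+,$$
so these sets are equal. The subgroup $U_{++}$ meets the open subgroup $U$ in a closed set, and is therefore closed. Replacing $\alpha$ by $\alpha^{-1}$ also gives $U_-=U\cap L^-$.

*The equality $U=U_+U_-$.* Given $Z\in U$, choose an element $Y$ of least norm $t$ in the compact set $U_+*Z*U_-$. Write $Y=Y_++Y_-$ with $Y_\pm\in L^\pm$ and $\|Y_\pm\|\le t$. Then $Y_\pm\in U_\pm$, so $(-Y_+)*Y*(-Y_-)$ lies in the same double coset. By two applications of (2), its norm is at most $Ct^2$. Since $Ct<1$, minimality forces $t=0$. Thus $Z\in U_+U_-$.

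*The scale.* Put $A=U_+$ and $A'=\alpha^{-1}(A)=\beta^{-1}A$, so that $s(\alpha)=[A:A']$. Choose $r\le\varepsilon$ with $D=A\cap B_r\subseteq A'$. The sets $D\subseteq A'\subseteq A$ are groups under both $*$ and $+$.

By (2), $\|X*Y-X\|=\|Y\|$ on $U$. Equivalently, $\|Z-X\|=\|X^{-1}*Z\|$. So $D$ has the same left cosets in $A$ for both laws. Hence $[A:A']=[A:D]/[A':D]$ may be computed additively. As $A$ is a product of lattices in the spaces $L_p\cap L^+$, the additive index $[A:\beta^{-1}A]$ is the stated product of absolute values of determinants. ∎

The $p$-th factor in Proposition 4 is a nonnegative integral power of $p$. Therefore
$$p\mid s(\alpha)\iff\beta_p\text{ has an eigenvalue }\lambda\text{ with }|\lambda|_p>1.\tag{3}$$

**Proof of (b) and (c).** Now let $G\in\mathrm{VSUB}_{\mathbb P}$. Let $K$ be a compact normal subgroup with $G/K\in\mathrm{SUB}_{\mathbb P}$. Taking preimages under $G\to G/K$ commutes with conjugation, intersections, unions and products of subsets. It also preserves compactness, openness, closedness and indices. So the preimage of a subgroup tidy for $xK$ is tidy for $x$, and $s_G(x)=s_{G/K}(xK)$. Proposition 4 now gives the formula and the tidy subgroups in (b).

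By §2 we may take $K=\operatorname{core}V$ for any compact open subgroup $V$. Then $K$ and the preimages of small balls lie in $V$. This completes (b).

By (3), for every $V$,
$$\mathbb P(G)=\mathbb P(G_V)\subseteq\operatorname{supp}G_V\subseteq\sigma(G).\tag{4}$$
Since $\operatorname{supp}G_V$ is finite, (c) follows from (a). ∎

## 4. Compact generation and the proof of (d)

The next lemma contains the $\mathbb Q_p$-case of Parreau's theorem. The use of the trace form goes back to Burnside; see [B]. The finiteness step is modelled on the Artin–Tate lemma.

**Lemma 5.** *Let $\Gamma\subseteq M_d(\mathbb Q_p)$ be the monoid generated by a bounded set $\Sigma$. If $\operatorname{tr}\Gamma\subseteq\mathbb Z_p$, then $\Gamma$ is bounded.*

*Proof.* Modules are over $\mathbb Z_p$, and the product of two modules means the span of the products of their elements. A submodule of $M_d(\mathbb Q_p)$ is bounded if and only if it is finitely generated.

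Let $A$ be the $\mathbb Z_p$-span of $\Gamma$, and consider its two-sided ideal
$$R=\{r\in A:\operatorname{tr}(ra)=0\text{ for all }a\in A\}.$$
For $r\in R$ we have $\operatorname{tr}(r^k)=0$ for all $k\ge1$, so $r$ is nilpotent. Thus $\mathbb Q_pR$ is a nil ideal of the finite-dimensional algebra $\mathbb Q_pA$, and $R^n=0$ for some $n\geq1$.

Choose $\gamma_1,\dots,\gamma_m\in\Gamma$ spanning $\mathbb Q_pA$. The map $a\mapsto(\operatorname{tr}(a\gamma_i))_i$ embeds $A/R$ in $\mathbb Z_p^m$. So there is a finitely generated submodule $M\subseteq A$ that contains $1$ and $\Sigma$ and satisfies $A=M+R$. Since $MM$ is finitely generated, $MM\subseteq M+N$ for some finitely generated submodule $N\subseteq R$. Put
$$B=M+NM+\dots+N^{n-1}M.$$
We have $N^jMM\subseteq N^jM+N^{j+1}M$ and $N^n=0$. Hence $BM\subseteq B$. As $1\in B$ and $\Sigma\subseteq M$, the monoid $\Gamma$ lies in the finitely generated module $B$. ∎

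**Proof of (d).** By (a) and (4), it suffices to prove $\operatorname{supp}G_V\subseteq\mathbb P(G_V)$ for every $V$. Put $Q=G_V$, and use the coordinates of §3 on an open box $H\subseteq\bar V$. Let $p\notin\mathbb P(Q)$. We must show that $L_p=0$.

A compact generating set of $Q$ is covered by finitely many cosets of $H$. So $Q$ is generated as a monoid by $H\cup E$ for some finite set $E$. By Lemma 3, $\mathrm{Ad}_p(H)$ preserves the lattice $H_p$, so $\mathrm{Ad}_p(H\cup E)$ is bounded. By (3), all eigenvalues of elements of $\Gamma=\mathrm{Ad}_p(Q)$ have absolute value at most $1$. Their traces therefore lie in $\mathbb Z_p$, and $\Gamma$ is bounded by Lemma 5.

Since $E$ is finite, the set
$$W=\{X\in H_p: gXg^{-1}\in H\text{ for all }g\in H\cup E\}$$
is a neighbourhood of $0$ in $L_p$. Since $\Gamma$ is bounded, so is its $\Gamma$-invariant subset
$$O=\{X\in L_p:\Gamma X\subseteq W\}.$$
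By Lemma 3, conjugation by each $g\in H\cup E$ agrees with $\mathrm{Ad}_p(g)$ on $O$, and so maps $O$ into itself. Hence $O$ is invariant under conjugation by all of $Q$. But $O\subseteq\bar V$, and $\bar V$ has trivial core. Thus $O=\{0\}$, and $L_p=0$. ∎
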